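\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\def\Mp{\mathrm{Mp}}\def\Sp{\mathrm{Sp}}\def\SO{\mathrm{SO}}\def\Or{\mathrm{O}}
\def\GL{\mathrm{GL}}\def\Jac{\mathrm{Jac}}\def\triv{\mathrm{triv}}
\def\ZZ{\mathbb{Z}}\def\fm{\mathfrak{m}}\def\spl{\mathrm{sp}}
\def\into{\hookrightarrow}\def\lr{\leftrightarrow}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Adams Conjecture for Metaplectic Groups in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Adams conjecture holds for metaplectic--odd orthogonal dual pairs over a $p$-adic field, in both directions and for both Witt towers. The only obstruction is a pole, at one point, of a quotient of two standard $L$-factors. We also prove that the first occurrences of a representation of Arthur type are of Arthur type, and that the Adams conjecture accounts for every pair of representations of Arthur type in the theta correspondence. The same results hold for symplectic--even orthogonal pairs, where the last one settles a conjecture of Hazeltine.
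\end{abstract}

{\scriptsize\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F27, 11F70\\
\textbf{Keywords} & Adams conjecture, theta correspondence, local Arthur packet, $L$-factor
\end{tabular}}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

Let $F$ be a $p$-adic field. Consider a dual pair $(G,H)$ in which one member is $\Mp(2n)$ and the other is $\Or(V)$, where $V$ has odd dimension and discriminant $1$. The space $V$ need not be split. Put $\alpha=2(\operatorname{rk}H-\operatorname{rk}G)$, using absolute ranks. We write $\pi\lr_\alpha\sigma$, or $\sigma=\theta_{-\alpha}(\pi)$, if the irreducible representation $\sigma$ of $H$ is the theta lift of the irreducible representation $\pi$ of $G$.

For an Arthur parameter $\psi$ of $G$ and $\alpha\ge0$, set
$$\psi_\alpha=\psi\oplus\triv\otimes r(1)\otimes r(\alpha),$$
where $r(a)$ is the $a$-dimensional irreducible representation of $\mathrm{SL}(2,\mathbb C)$. Adams \cite{Ada} conjectured that a non-zero lift $\theta_{-\alpha}(\pi)$ of a member of the Arthur packet $\Pi_\psi$ lies in $\Pi_{\psi_\alpha}$.

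J. Chen \cite{Che26} constructed the metaplectic packets of W.-W. Li \cite{Li} explicitly. He proved the conjecture when $G$ is metaplectic, $V$ is split and $\alpha\gg0$. Lifts from odd orthogonal groups are left open in \cite{HLL26}, even for $\alpha\gg0$.

More is known for symplectic--even orthogonal pairs. M\oe glin \cite{Moe11b} proved the conjecture for large $\alpha$ and found counterexamples for small $\alpha$. Baki\'c and Hanzer \cite{BH} showed that it holds precisely above a threshold, computed by running Xu's non-vanishing algorithm, and that it always holds on the going-up tower. They expected the same for metaplectic groups. They also asked about lifts to smaller groups, and whether a lift that violates the conjecture can lie in some other packet. Hazeltine \cite{Haz} made a conjecture on the last question.

Our first theorem is a closed criterion valid for all $\alpha\ge0$. Let $L(s,\pi)$ and $L(s,\psi)$ be the standard $L$-factors of the $L$-parameters $\phi_\pi$ and $\phi_\psi$.

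\begin{theorem}\label{main}
Let $\pi\lr_\alpha\sigma$ with $\alpha\ge0$, and let $\psi$ be an Arthur parameter of $G$. Any two of the following conditions imply the third:
\begin{enumerate}
\item[(i)] $\pi\in\Pi_\psi$;
\item[(ii)] $\sigma\in\Pi_{\psi_\alpha}$;
\item[(iii)] $L(s,\psi)/L(s,\pi)$ is holomorphic at $s=\frac{\alpha+1}{2}$.
\end{enumerate}
\end{theorem}

For $\pi\in\Pi_\psi$, condition (iii) for $\alpha$ implies (iii) for $\alpha+2$ (Lemma \ref{defect}). Thus the threshold is read off from the largest half-integral pole of the quotient. For example, the odd Weil representation of $\Mp(2)$ lies in the packet of $\triv\otimes r(1)\otimes r(2)$. The quotient is $\zeta_F(s-\frac12)$, so the conjecture fails only at $\alpha=0$, where the lift is the Steinberg representation.

Each $\pi$ has two \emph{series} of lifts. They are the lifts to the two Witt towers if $G$ is metaplectic, and the lifts of $\pi$ and $\pi\otimes\det$ if $G$ is orthogonal. Let $l(\pi)$ be the largest $\alpha$ such that $\theta_\alpha(\pi)\ne0$ in one of them. The other series, called going-up, begins with $\theta_{-l(\pi)-2}$. A representation is \emph{of Arthur type} if it lies in some Arthur packet.

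\begin{theorem}\label{first}
Let $\pi\in\Pi_\psi$.
\begin{enumerate}
\item[(1)] Condition (iii) holds for all $\alpha\ge\max(l(\pi),0)$. In particular, the Adams conjecture holds for the whole going-up series.
\item[(2)] If $l(\pi)>0$, then $l(\pi)$ is the largest $\alpha$ such that $\pi$ lies in a packet whose parameter contains $\triv\otimes r(1)\otimes r(\alpha)$.
\item[(3)] In both series, the first non-zero lift of $\pi$ is of Arthur type.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{type}
Let $\pi\lr_\alpha\sigma$ with $\alpha\ge0$. If $\pi$ and $\sigma$ are both of Arthur type, then there is a $\psi$ with $\pi\in\Pi_\psi$ and $\sigma\in\Pi_{\psi_\alpha}$.
\end{theorem}

Together, Theorems \ref{main} and \ref{type} decide when a lift of a representation of Arthur type, to a group of any rank, is again of Arthur type.

\begin{theorem}\label{even}
Theorems \ref{main}--\ref{type} also hold for symplectic--even orthogonal pairs, with the conventions of \S\ref{s:even}. In particular, Hazeltine's conjecture is true.
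\end{theorem}

For those pairs, the existence of a threshold and the going-up statement are due to \cite{BH}. Like the works cited above, we rely on the endoscopic classification \cite{Art}. We do not treat unitary groups or Archimedean fields.

\subsection*{Idea of the proofs}

\begin{enumerate}
\item[(1)] Following M\oe glin and Baki\'c--Hanzer, we move Jordan blocks far away by taking socles, and we descend from $\alpha\gg0$ by Jacquet functors. We move all blocks in the negative direction, since this commutes with the lift.
\item[(2)] The order of the pole in (iii) can be read from Jacquet modules. It is unchanged by these moves, and it detects whether the descent can continue. Quotients of this kind also appear in M\oe glin's work \cite{Moe10} on normalized intertwining operators.
\item[(3)] To prove that (iii) is necessary, we raise $\alpha$ until the new block meets an old one. Kudla's filtration then shows that $\pi$ is itself a lift of the same kind from a smaller group, and induction applies.
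\item[(4)] For Theorem \ref{type}, we use a result of \cite{HLLZ} to choose parameters of $\pi$ and $\sigma$ that share their large blocks. This is in the spirit of Atobe's algorithm \cite{Ato23}.
\end{enumerate}

\subsection*{Organization}

The results we quote are stated in \S\ref{s:pre}. The tools are developed in \S\S\ref{s:soc}--\ref{s:def}. Theorem \ref{main} is proved in \S\S\ref{s:suf}--\ref{s:nec}. Theorems \ref{first}, \ref{type} and \ref{even} are proved in \S\ref{s:first}, \S\ref{s:type} and \S\ref{s:even}.

\section{Notation and preliminaries}\label{s:pre}

We use the conventions of \cite{Che26} for metaplectic groups, whose representations are always genuine. Whenever a level $\alpha$ is given, we put
$$x=\tfrac{\alpha-1}{2}.$$

\subsection{Segments and words}

Let $\rho$ be a unitary cuspidal representation of a general linear group. The segment $[u,v]_\rho$ is the irreducible subrepresentation of $\rho|\cdot|^u\times\dots\times\rho|\cdot|^v$. It is \emph{decreasing} if $u\ge v$ and \emph{increasing} if $u\le v$. We omit $\rho$ when $\rho=\triv$. Two segments commute if their supports are nested or at distance at least $2$.

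The notation $\pi\into\tau\rtimes*$ means that $\pi\into\tau\rtimes\pi'$ for some irreducible $\pi'$, or equivalently for some $\pi'$ of finite length. For irreducible $\tau$ and $\pi$, the MVW involution identifies the socle of $\tau\rtimes\pi$ with the cosocle of $\tau^\vee\rtimes\pi$.

Let $\Jac_{\rho,z}$ be the partial Jacquet module with respect to $\rho|\cdot|^z$. Fix a self-dual $\rho$. For a word $w=(z_1,\dots,z_k)$, put $\Jac_w=\Jac_{\rho,z_k}\circ\dots\circ\Jac_{\rho,z_1}$. We say that $w$ \emph{occurs} in $\pi$ if $\Jac_w\pi\neq0$. For irreducible $\pi$, this means that $\pi\into\rho|\cdot|^{z_1}\times\dots\times\rho|\cdot|^{z_k}\rtimes*$. For $\Delta=[u,v]_\rho$ we write $\Jac_\Delta=\Jac_{(u,\dots,v)}$. The Aubert involution $\pi\mapsto\hat\pi$ changes the sign of every letter. The geometric lemma gives two rules.
\begin{enumerate}
\item[(W1)] A word of $[u,v]_\rho\rtimes\pi$ is a shuffle of an initial part of $(u,\dots,v)$, an initial part of $(-v,\dots,-u)$, and a word of $\pi$.
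\item[(W2)] Suppose that $\pi\into[u,v]\rtimes*$, that no letter of $w$ stands for $|\cdot|^u$ or $|\cdot|^{-v}$, and that $\Jac_w\pi$ is irreducible. Then $\Jac_w\pi\into[u,v]\rtimes*$.
\end{enumerate}
In (W2) only one orbit contributes, so the assertion follows from the exactness of Jacquet functors.

\subsection{Arthur packets}

A summand $\rho\otimes r(a)\otimes r(b)$ of $\psi$ is called a \emph{block}. We denote it by $(A,B)_\rho$, where $A=\frac{a+b}2-1$ and $B=\frac{a-b}2$. Blocks are counted with multiplicity, and a block with $ab=0$ is empty. Unless we say otherwise, blocks and words have $\rho=\triv$. Thus $\psi_\alpha=\psi\oplus(x,-x)$. Let $\tau_\psi$ be the product, over all $\rho$ and all blocks, of the generalized segments
$$\begin{bmatrix}B&\dots&A\\ \vdots&&\vdots\\-A&\dots&-B\end{bmatrix}_\rho .$$

Packets for $\Or(V)$ consist of all extensions of the members of the packets for $\SO(V)$. For non-split $V$ these are M\oe glin's packets; see \cite{MR,Ish} for the underlying tempered classification. We use the following facts.

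\begin{enumerate}
\item[(A1)] For each endoscopic decomposition $\psi=\psi'\oplus\psi''$, consider the transfer of the product of the stable characters of $\psi'$ and $\psi''$. These transfers span the same space as the characters of certain semisimple representations $\pi(\psi,\varepsilon)$, whose constituents form $\Pi_\psi$ \cite{Art,Moe11a,Li}. The stable character of $\psi'$ transfers to the twisted character of $\tau_{\psi'}$. For quasi-split and metaplectic groups, the members of $\Pi_\psi$ are unitary.
\item[(A2)] Up to signs, these transfers commute with partial Jacquet modules, parabolic induction and the Aubert involution \cite{Hir,Xu17a,Xu17b,Che24}. Hence $\pi\in\Pi_\psi$ if and only if $\hat\pi\in\Pi_{\hat\psi}$, where $\hat\psi$ has the blocks $(A,-B)_\rho$. Also, $\Pi_{\psi\oplus2(x,-x)}$ consists of the constituents of $[-x,x]\rtimes\pi$ for $\pi\in\Pi_\psi$.
\item[(A3)] Write $\psi=\psi_{\rm np}\oplus\psi_{\rm gp}\oplus\psi_{\rm np}^\vee$, where $\psi_{\rm gp}$ is the good parity part. The members of $\Pi_\psi$ are the irreducible representations $\tau_{\psi_{\rm np}}\rtimes\pi_0$ with $\pi_0\in\Pi_{\psi_{\rm gp}}$ (\cite{Moe06}, \cite[\S6]{Che26}). They have the infinitesimal character of $\phi_\psi$.
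\item[(A4)] Let $\psi$ be a \emph{non-negative DDR}: it has good parity, all $B_i\ge0$, and for each $\rho$ the intervals $[B_i,A_i]$ are disjoint. The members of $\Pi_\psi$ are the Langlands subrepresentations attached to the following data (\cite{Moe09,Ato22}, \cite[\S\S4--5]{Che26}):
\begin{itemize}
\item the segments $[B_i+j,-A_i+j]_{\rho_i}$ for $0\le j<k_i$, where $0\le k_i\le b_i/2$;
\item a discrete series $\pi_d$ of parameter $\bigoplus_i\bigoplus_{C=B_i+k_i}^{A_i-k_i}\rho_i\otimes r(2C+1)$, such that $\Jac_{\rho_i,C}\,\pi_d=0$ for $B_i+k_i<C\le A_i-k_i$.
\end{itemize}
The last condition says that the signs of $\pi_d$ alternate along each block. If $k_i>0$, the member is the socle of $[B_i,-A_i]_{\rho_i}\rtimes\pi^-$, where $\pi^-$ is attached to $(A_i-1,B_i+1,k_i-1)$.
\end{enumerate}
We call $\psi$ a \emph{negative DDR} if $\hat\psi$ is a non-negative DDR.

Let $m_z(\pi)$ be the multiplicity of $|\cdot|^z$ in the infinitesimal character of $\phi_\pi$. For $z\in A+\ZZ$, a block $(A,B)$ contributes the number of $C\in\{|B|,\dots,A\}$ with $C\ge|z|$.

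\subsection{Theta correspondence}

Write $\theta$ and $\theta'$ for the two series, and $\Theta$ for the big theta lift. Besides Howe duality \cite{GT}, we use the following facts.
\begin{enumerate}
\item[(T1)] For every $\alpha$, exactly one of $\theta_{-\alpha}(\pi)$ and $\theta'_{\alpha}(\pi)$ is non-zero \cite{SZ}. So both series are non-zero at level $\alpha$ if and only if $\alpha>l(\pi)$. At most one is non-zero at a level $\le0$.
\item[(T2)] Suppose $\theta_{-\alpha}(\pi)\ne0$, and let $Z=[-x-k,-x-1]$ with $k\ge1$. The Jacquet module of $\Theta_{-\alpha-2k}(\pi)$ has the quotient $Z\otimes\Theta_{-\alpha}(\pi)$ \cite{Kud}. This gives a non-zero map $\Theta_{-\alpha-2k}(\pi)\to Z\rtimes\theta_{-\alpha}(\pi)$, so $\theta_{-\alpha-2k}(\pi)$ is a constituent of the target.
\item[(T3)] For $\alpha\ge0$, the lift $\theta_{-\alpha}$ adds $|\cdot|^{-x},\dots,|\cdot|^x$ to the infinitesimal character \cite{Kud,AG}.
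\item[(T4)] For $\alpha\gg0$, $\Theta_{-\alpha}(\pi)$ is irreducible \cite[Theorem 6.1]{CZ}.
\end{enumerate}

Let $D_\alpha(\pi)$ be the MVW-contragredient of $\Theta_{-\alpha}(\pi)$. Its socle is $\theta_{-\alpha}(\pi)$. The next lemma is the usual consequence of Kudla's filtration and second adjointness; see \cite[Theorem 5.1 and the proof of Proposition 5.2]{AG}.

\begin{lemma}\label{kudla}
Let $\pi\lr_\alpha\sigma$, with $\alpha$ of either sign. Let $\pi\into\tau\rtimes\pi_0$, with $\tau$ of finite length and $\pi_0$ irreducible. Then either $\sigma\into\tau\rtimes D_\alpha(\pi_0)$, or there are $j\ge1$ and a subquotient $\tau'\otimes[x+1,x+j]$ of a Jacquet module of $\tau$ such that $\sigma\into\tau'\rtimes D_{\alpha+2j}(\pi_0)$.
\end{lemma}

In particular, a word of $\pi$ without the letter $x+1$ occurs in $\sigma$. A word of $\sigma$ without the letter $-x$ occurs in $\pi$.

\subsection{Reduction to good parity}

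Let $\pi=\tau\rtimes\pi_0$ be as in (A3). The first alternative of Lemma \ref{kudla} holds at every level. By (T1), $\pi$ and $\pi_0$ therefore have non-zero lifts at the same levels.

Let $\sigma=\theta_{-\alpha}(\pi)\ne0$. Then $\sigma\into\tau\rtimes\sigma_0$ for a constituent $\sigma_0$ of $D_\alpha(\pi_0)$. The cuspidal support of $\sigma_0$ has good parity, and no element of the support of $\tau$ does. So $\tau\otimes\sigma'$ occurs in the Jacquet module of $\sigma$ only for $\sigma'=\sigma_0$. Frobenius reciprocity now gives $\sigma_0=\theta_{-\alpha}(\pi_0)$.

Finally, $\tau$ has no effect on the poles of the $L$-factors at positive half-integers, by the description in \S\ref{s:poles}. Hence (A3) reduces Theorems \ref{main}--\ref{type} to parameters of good parity. \emph{From now on all parameters have good parity}, and letters with $\rho=\triv$ lie in $x+\ZZ$.

\section{Socles and expansion of blocks}\label{s:soc}

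This section describes how to move a block without disturbing the theta correspondence.

\subsection{Socles}

Let $\Delta=[u,v]_\rho$, and assume that $-v$ is not one of $u,\dots,v$. We call an irreducible $\pi$ \emph{$\Delta$-reduced} if no final part $(z,\dots,v)$ of $(u,\dots,v)$ occurs in $\pi$.

\begin{lemma}\label{socle}
\begin{enumerate}
\item[(1)] If $\Jac_\Delta\pi\ne0$, then $\pi\into[z,v]_\rho\rtimes*$ for some $z$ in $\Delta$.
\item[(2)] If $\pi$ is $\Delta$-reduced, then $\Delta\rtimes\pi$ has an irreducible socle $S_\Delta\pi$. It has multiplicity one, it is the only constituent not killed by $\Jac_\Delta$, and $\Jac_\Delta S_\Delta\pi=\pi$. Its Aubert dual is $S_{[-u,-v]_\rho}\hat\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), we have $\pi\into\tau\rtimes*$ for an irreducible $\tau$ with the multiplicity-free support $\{u,\dots,v\}$. The words of $\tau$ are all the orderings compatible with one fixed orientation of the adjacent pairs. Let $(z,\dots,v)$ be the longest final run oriented as in $\Delta$. It can be placed first, so $\tau\into[z,v]_\rho\times\tau'$ for some $\tau'$.

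In (2), the geometric lemma gives $\Jac_\Delta(\Delta\rtimes\pi)=\pi$. All the assertions follow from this and Frobenius reciprocity.
\end{proof}

We write $S_z$ for $S_{[z,z]}$.

\begin{definition}
The segment $\Delta$ is \emph{$\alpha$-regular} if $\rho\ne\triv$, or $\Delta$ is decreasing and $v\notin\{-x,x+1\}$, or $\Delta$ is increasing and contains neither $-x$ nor $x+1$. This condition is the same for $\alpha$ and $-\alpha$.
\end{definition}

\begin{lemma}\label{commute}
Let $\Delta$ be $\alpha$-regular.
\begin{enumerate}
\item[(1)] If $\pi\lr_\alpha\sigma$, then $\pi\into\Delta\rtimes*$ if and only if $\sigma\into\Delta\rtimes*$. Also, $\pi$ is $\Delta$-reduced if and only if $\sigma$ is.
\item[(2)] If $\pi$ is $\Delta$-reduced, then $\theta_{-\alpha}(S_\Delta\pi)=S_\Delta\theta_{-\alpha}(\pi)$. One side is zero exactly when the other is.
\end{enumerate}
\end{lemma}
\begin{proof}
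Regularity excludes the second alternative of Lemma \ref{kudla}, in both directions. It does so for $\tau=[z,v]_\rho$ and for $\tau=\Delta\times[z,v]_\rho$, with $z$ in $\Delta$. Together with Lemma \ref{socle}(1), this proves (1).

If $\theta_{-\alpha}(S_\Delta\pi)\ne0$, then $\theta_{-\alpha}(\pi)\neq0$. The same implication holds for $\theta'_\alpha$, so (T1) gives the converse.

Let $\sigma^+=\theta_{-\alpha}(S_\Delta\pi)\ne0$. Then $\sigma^+\into\Delta\rtimes D_\alpha(\pi)$, so $\sigma^+\into\Delta\rtimes\sigma_1$ for some irreducible $\sigma_1$. Suppose that $\sigma_1$ is not $\Delta$-reduced. Then $\sigma^+$ embeds in $\Delta\times[z,v]_\rho\rtimes*$ for some $z$, and so does $S_\Delta\pi$. This is impossible, because $\pi$ is $\Delta$-reduced. Thus $\sigma^+=S_\Delta\sigma_1$ and $\Jac_\Delta\sigma^+=\sigma_1$. By Frobenius reciprocity, $\Jac_\Delta\sigma^+$ contains the socle of $D_\alpha(\pi)$. Hence $\sigma_1=\theta_{-\alpha}(\pi)$.
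\end{proof}

\subsection{Expansion}

The next two statements are variants of results of M\oe glin and Xu; compare \cite[\S8]{Xu17b}.

\begin{lemma}\label{words}
Let $\pi\in\Pi_\psi$, and fix any $\rho$.
\begin{enumerate}
\item[(1)] If a decreasing word $(z,\dots,v)$ occurs in $\pi$, some block has $-A\le v\le B\le z$. If an increasing word $(z,\dots,v)$ occurs, some block has $z\le B\le v\le A$.
\item[(2)] If the word $(z,\dots,z)$ of length $k$ occurs, at least $k$ blocks have $B=z$.
\item[(3)] If $(x,-x)$ is the only block with $|B|\le x\le A$, then $(-x,\dots,x)$ does not occur.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ occur in $\pi$. By (A1) and (A2), one can remove $w$ from the left of $\tau_\psi$ and $-w$ from the right. So $w$ is a shuffle of words of the matrices above. Each of these reads a Young subdiagram, starting at the corner $B$. This gives (1) and (2).

In (3), only blocks with $|B|\le x$ can contribute. Together they contain the entry $x$ once, but it would have to be removed twice.
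\end{proof}

\begin{proposition}\label{expand}
Let $\psi^+$ be obtained from $\psi$ by replacing a possibly empty block $(A,B)_\rho$ with $(A+1,B-1)_\rho$. Put $\Delta=[B-1,-A-1]_\rho$. Assume that no block $(A',B')_\rho$ of $\psi$ has $A'>A$ and $B'\in\Delta$. Then:
\begin{enumerate}
\item[(1)] The members of $\Pi_\psi$ are $\Delta$-reduced.
\item[(2)] $S_\Delta$ is a bijection from $\Pi_\psi$ onto $\{\pi^+\in\Pi_{\psi^+}:\Jac_\Delta\pi^+\ne0\}$. In particular, a $\Delta$-reduced $\pi$ lies in $\Pi_\psi$ if and only if $S_\Delta\pi\in\Pi_{\psi^+}$.
\end{enumerate}
The \emph{dual form} also holds, with $(A+1,B+1)_\rho$ and $\Delta=[B+1,A+1]_\rho$.
\end{proposition}
\begin{proof}
Part (1) is Lemma \ref{words}(1).

Suppose the word of $\Delta$ is shuffled from the blocks of $\psi^+$. By the assumption, its last letter comes from the new block. That block then supplies the whole word, as its first column. The same argument applies on the right, so the two-sided Jacquet module of $\tau_{\psi^+}$ is $\tau_\psi$. By (A2), $\Jac_\Delta$ maps the transfers attached to $\psi^+$ onto those attached to $\psi$, up to signs. By the positivity in (A1), the constituents of the $\Jac_\Delta\pi^+$, for $\pi^+\in\Pi_{\psi^+}$, are exactly the members of $\Pi_\psi$.

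Let $\Jac_\Delta\pi^+\ne0$. Lemmas \ref{socle}(1) and \ref{words}(1) give $\pi^+\into\Delta\rtimes\pi$ with $\pi$ irreducible. Then $\pi\in\Pi_\psi$, so $\pi^+=S_\Delta\pi$ and $\Jac_\Delta\pi^+=\pi$. This proves (2). The dual form follows by the Aubert involution.
\end{proof}

We call the step from $(\pi,\psi)$ to $(S_\Delta\pi,\psi^+)$ an \emph{expansion}. The assumption of Proposition \ref{expand} holds if the block has the largest $A$, or the smallest $B$. In making this comparison we may ignore blocks with $|B'|>A+1$.

\begin{definition}
Blocks $(A_1,B_1),\dots,(A_r,B_r)$ form a \emph{tail} over $\psi_0$ if each $|B_i|$ is sufficiently large in terms of the given level $\alpha$ and the dimension of $\psi_0\oplus\bigoplus_{j<i}(A_j,B_j)$.
\end{definition}

To \emph{expand the blocks with $A\ge c$} is to take them in order of decreasing $A$ and expand each one many times. We do this so that they end up as a tail, with all $B_i<0$, over the remaining blocks. The block taken last becomes the lowest block of the tail. Every segment used is decreasing and ends at some $v\le-c-1$. So it is $\alpha$-regular whenever $\alpha\ge0$ and $c\ge x$. In the same way, expansions for all $\rho$ turn any parameter into a negative DDR.

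\begin{lemma}\label{split}
Let $\psi=\psi_0\oplus(A,B)\oplus\bigoplus_i(A_i,B_i)$. Assume that $-B$ is large in terms of $\dim\psi_0$, and that $-B<A<-B_1\le A_1<-B_2\le\cdots$. Let $\psi^\spl$ be obtained by replacing $(A,B)$ with the blocks $(C,-C)$, $-B\le C\le A$. Consider the condition
\begin{equation}\tag{$*$}
\pi\in\Pi_{\psi^\spl},\qquad \Jac_{-C}\,\pi=0\ \text{ for }-B<C\le A .
\end{equation}
If $\pi\in\Pi_\psi$ and $\Jac_{[B,A]}\pi=0$, then $(*)$ holds. Conversely, $(*)$ implies $\pi\in\Pi_\psi$.
\end{lemma}
\begin{proof}
Suppose first that $\psi$ is a negative DDR, and apply (A4) to $\hat\pi$. The condition $\Jac_{[B,A]}\pi=0$ forces $k=0$ for our block. For $-B<C\le A$, the character $|\cdot|^C$ commutes with the segments coming from the other blocks, and it begins none of these segments or their duals. So $\Jac_C$ kills $\hat\pi$ exactly when it kills $\pi_d$. Both assertions follow.

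In general, expand $\psi_0$ to a negative DDR, inside both $\psi$ and $\psi^\spl$. The segments used have small entries. They do not affect the vanishing of $\Jac_{-C}$. If $\Jac_{[B,A]}$ did not kill the expanded member of the packet, that member would embed in $[B,A]\rtimes*$, by the dual form of Proposition \ref{expand}. By (W2), so would $\pi$. The general case therefore follows from the first.
\end{proof}

\section{The defect}\label{s:def}

In this section $y$ is a positive element of $x+\ZZ$. Let $s_y(\pi)$ and $s_y(\psi)$ be the orders of the poles of $L(s,\pi)$ and $L(s,\psi)$ at $s=y$. The \emph{defect} is
$$\delta_y(\pi,\psi)=s_y(\psi)-s_y(\pi).$$

\subsection{Poles and Jacquet modules}\label{s:poles}

From the definition of $\phi_\psi$ we get
$$s_y(\psi)=\#\{\text{blocks with }B\le-y\}.$$
Realize $\pi$ as the subrepresentation of a standard module, with decreasing segments $[u_i,v_i]_{\rho_i}$ and $u_i+v_i<0$. Then $s_y(\pi)$ is the number of segments with $\rho_i=\triv$ and $u_i=-y$.

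Let $\fm=\fm_y(\pi)$ consist of the segments with $\rho_i=\triv$ and $u_i\in-y-\ZZ_{\ge0}$. Ordering the segments by increasing $u_i$, we obtain
$$\pi\into L(\fm)\rtimes\pi_1,\qquad \Jac_z\pi_1=0\ \text{ for }z\le-y .$$
Here $L(\fm)$ is the Langlands subrepresentation. Among the terms of the Jacquet modules of $\pi$ supported on letters $\le-y$, the unique one of maximal rank is $L(\fm)\otimes\pi_1$, and it has multiplicity one. The words of $\pi$ in such letters are those of $L(\fm)$. Hence
\begin{quote}
$s_y(\pi)$ is the largest number of letters $-y$ in a word of $\pi$ whose letters are all $\le-y$.
\end{quote}

We recall the formula for derivatives on $\GL$ \cite[Theorem 5.11]{LM}. Match as many segments $[-y,v]$ of $\fm$ as possible with distinct segments $[-y-1,v']$ having $v'<v$. The number of unmatched segments $[-y,v]$ is the greatest length of a word $(-y,\dots,-y)$ of $L(\fm)$. A singleton $[-y]$ can be matched with any segment beginning at $-y-1$. Consequently:
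\begin{enumerate}
\item[(M)] Suppose $\Jac_{-y}\pi=0$. Then $\Jac_{-y}L(\fm+[-y])\ne0$ if and only if $s_y(\pi)=s_{y+1}(\pi)$.
\end{enumerate}

\begin{lemma}\label{defect}
\begin{enumerate}
\item[(1)] If $\pi\in\Pi_\psi$, then $\delta_y(\pi,\psi)\ge\delta_{y+1}(\pi,\psi)\ge0$.
\item[(2)] If $\pi\lr_\alpha\sigma$ with $\alpha\ge0$, and $y\ge x+1$, then $\delta_y(\pi,\psi)=\delta_y(\sigma,\psi_\alpha)$.
\item[(3)] An expansion of a block with $A\ge y-1$ does not change $\delta_y$.
\item[(4)] If $-y+2\le u\le v\le y-1$, then $S_{[u,v]}$ does not change $s_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The derivative formula and Lemma \ref{words}(2) give
$$s_y(\pi)-s_{y+1}(\pi)\le\#\{B=-y\}=s_y(\psi)-s_{y+1}(\psi).$$
Moreover, $\delta_y=0$ for $y\gg0$.

(2) By Lemma \ref{kudla}, $\pi$ and $\sigma$ have the same words in letters $\le-y$. Also $s_y(\psi)=s_y(\psi_\alpha)$.

(3) The segment $\Delta=[u,v]$ is decreasing, with $v\le-y$. We must show that $S_\Delta$ raises $s_y$ by $1$ if $u=-y$ and leaves it unchanged otherwise. The upper bound follows from (W1). For the lower bound we use $S_\Delta\pi\into\Delta\times L(\fm)\rtimes\pi_1$. This suffices if $u\le-y$.

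If $u>-y$, choose a constituent $\tau$ of $\Delta\times L(\fm)$ with $S_\Delta\pi\into\tau\rtimes\pi_1$. The support of $\tau$ contains $-y$ exactly $s_y(\pi)+1$ times, and $-y+1$ once. So at least $s_y(\pi)$ of its Langlands segments begin at $-y$. Reading the segments by increasing first entry gives the required word.

(4) The upper bound follows from (W1). The lower bound holds because $[u,v]$ commutes with $L(\fm)$.
\end{proof}

By (1) and (2), if either (i) or (ii) of Theorem \ref{main} holds, then (iii) is equivalent to $\delta_{x+1}(\pi,\psi)=0$. In that case $\delta_y(\pi,\psi)=0$ for all $y\ge x+1$.

\subsection{One step in the tower}

\begin{lemma}\label{step}
Let $\pi\lr_\alpha\sigma$ with $\alpha\ge0$. Put $y=x+1$ and $\sigma'=\theta_{-\alpha-2}(\pi)$. Suppose $\Jac_{-y}\pi=0$. Then $\sigma'=S_{-y}\sigma$ if and only if $s_y(\pi)=s_{y+1}(\pi)$.
\end{lemma}
\begin{proof}
Let $\fm$ and $\pi_1$ be as above. By Lemma \ref{kudla}, the lift $\sigma_1=\theta_{-\alpha}(\pi_1)$ is non-zero, and it is killed by $\Jac_z$ for $z\le-y$. Likewise $\sigma_1'=\theta_{-\alpha-2}(\pi_1)$ is killed by $\Jac_z$ for $z\le-y-1$.

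We first show that $\Theta_{-\alpha-2}(\pi_1)$ is irreducible. Take $\beta\gg0$ and $Z=[-\frac{\beta-1}2,-y-1]$. By (T2) and (T4), we have $\Theta_{-\beta}(\pi_1)=S_Z\sigma'_1$. By (T2) again, $\Theta_{-\alpha-2}(\pi_1)\le\Jac_ZS_Z\sigma'_1=\sigma_1'$, as claimed. Hence $\sigma_1'\into|\cdot|^{-y}\rtimes\sigma_1$, and Lemma \ref{kudla} gives
$$\sigma'\into L(\fm)\times|\cdot|^{-y}\rtimes\sigma_1 .$$
The socle of $L(\fm)\times|\cdot|^{-y}$ is $L(\fm+[-y])$. So $\fm_y(\sigma')=\fm+[-y]$. By (M), we have $\Jac_{-y}\sigma'\ne0$ if and only if $s_y(\pi)=s_{y+1}(\pi)$.

Finally, suppose $\sigma'\into|\cdot|^{-y}\rtimes\sigma_2$. Apply Lemma \ref{kudla} to $\sigma'\lr_{-\alpha-2}\pi$. Since $\Jac_{-y}\pi=0$, the second alternative holds. Thus $\pi\lr_\alpha\sigma_2$, and $\sigma_2=\sigma$.
\end{proof}

\subsection{Where the defect can jump}

Put $\kappa_y(\pi)=m_{y-1}(\pi)-2m_y(\pi)+m_{y+1}(\pi)+\epsilon_y$, where $\epsilon_{1/2}=1$ and $\epsilon_y=0$ otherwise. For $\pi\in\Pi_\psi$ this becomes
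$$\kappa_y(\pi)=\#\{A=y-1\}-\#\{|B|=y\}+\epsilon_y .$$

\begin{lemma}\label{rankone}
Let $\pi$ be irreducible with $\Jac_{y}\pi=\Jac_{-y}\pi=0$. Then $\kappa_y(\pi)\ge0$. If $\kappa_y(\pi)=0$, then $|\cdot|^{-y}\rtimes\pi$ is irreducible. If $\kappa_y(\pi)=1$, its only constituents are $S_y\pi$ and $S_{-y}\pi$.
\end{lemma}
\begin{proof}
Let $M(s):|\cdot|^s\rtimes\pi\to|\cdot|^{-s}\rtimes\pi$ be the standard intertwining operator. At $s=\pm y$, the character $|\cdot|^{-s}$ occurs in the Jacquet module of the source only through the open cell. So $M(s)$ is holomorphic and non-zero there \cite[IV.1]{Wal}. By Lemma \ref{socle}(2) and the MVW involution, the image of $M(\pm y)$ is $S_{\mp y}\pi$.

Up to a constant, $M(-s)M(s)$ is the inverse of the Plancherel measure
$$\gamma(s,\phi_\pi)\,\gamma(-s,\phi_\pi)\,\gamma(2s,\triv)\,\gamma(-2s,\triv)$$
(\cite{GS}, \cite[Appendix B]{GI}, and multiplicativity). It therefore vanishes to order $\kappa_y(\pi)$ at $y$. This proves the first two assertions.

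For the last one we argue as for $R$-matrices in \cite{KKKO}. If $M(y)f=0$, then $M(s)f=(s-y)g(s)$ with $g$ holomorphic. Since the zero of $M(-s)M(s)$ is simple, $f$ is a multiple of $M(-y)g(y)$. So the kernel of $M(y)$ is the image of $M(-y)$.
\end{proof}

\begin{corollary}\label{nojump}
Let $\pi\in\Pi_\psi$ and $y>\frac12$. If no block has $A=y-1$, then $\delta_y(\pi,\psi)=\delta_{y+1}(\pi,\psi)$.
\end{corollary}
\begin{proof}
Expand the blocks with $A\ge y$. This changes neither side. Now $\Jac_{\pm y}\pi=0$, $\kappa_y(\pi)=0$ and $s_y(\psi)=s_{y+1}(\psi)$. So $|\cdot|^{-y}\rtimes\pi$ is irreducible. The term of maximal rank in its Jacquet modules on letters $\le-y$ is $(|\cdot|^{-y}\times L(\fm))\otimes\pi_1$, which must then be irreducible. Thus $L(\fm+[-y])=|\cdot|^{-y}\times L(\fm)$, and (M) gives $s_y(\pi)=s_{y+1}(\pi)$.
\end{proof}

\section{Adams conjecture: sufficiency}\label{s:suf}

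We first treat large $\alpha$, in both directions and for both towers. Then we vary $\alpha$.

\subsection{Large rank}

\begin{proposition}\label{large}
Let $\alpha$ be large in terms of $\dim\psi$. Up to twisting by $\det$, the members of $\Pi_{\psi_\alpha}$ are exactly the lifts at level $\alpha$, in both series, of the members of $\Pi_\psi$. Here the orthogonal group runs over both towers. Consequently, if $\pi\lr_\alpha\sigma$, then $\pi\in\Pi_\psi$ if and only if $\sigma\in\Pi_{\psi_\alpha}$.
\end{proposition}
\begin{proof}
The last sentence follows from the first, by (T1) and Howe duality.

All segments with small entries are $\alpha$-regular. By Proposition \ref{expand} and Lemma \ref{commute}, we may therefore assume that $\psi$ is a negative DDR. Then so is $\psi_\alpha$. By (A4), the members of the two packets arise from Aubert duals of discrete series through the same operators $S_\Delta$. They are subject to the same vanishing conditions, and Lemma \ref{kudla} preserves these conditions. So we may assume that $\hat\psi=\phi$ is a discrete $L$-parameter, say with $k$ summands.

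Let $\pi\in\Pi_\psi$ and $\pi\lr_\alpha\sigma$. Suppose that $\hat\sigma$ is not tempered. Then $\hat\sigma\into[u,v]_\rho\rtimes*$ with $u\ge v$ and $u+v<0$. So the increasing word $(-u,\dots,-v)$ occurs in $\sigma$. By (T3) we have $-u>v\ge-x$, and hence this word occurs in $\pi$. This contradicts Casselman's criterion for $\hat\pi$. Thus $\hat\sigma$ is tempered. By (T3) its parameter is $\phi\oplus r(\alpha)$, which means that $\sigma\in\Pi_{\psi_\alpha}$.

Up to twisting by $\det$, there are $2^k$ representations $\pi$, and each has two lifts. By (T1) and Howe duality, these $2^{k+1}$ lifts are distinct up to twist. So they exhaust $\Pi_{\psi_\alpha}$.
\end{proof}

\subsection{Arbitrary rank}

The descending half of the next proposition follows the method of \cite[Theorem A]{BH}.

\begin{proposition}\label{move}
Let $\pi\lr_\alpha\sigma$ with $\alpha\ge0$, and put $\sigma'=\theta_{-\alpha-2}(\pi)$. Suppose that $\pi\in\Pi_\psi$ or $\sigma\in\Pi_{\psi_\alpha}$, and that $\delta_{x+1}(\pi,\psi)=\delta_{x+2}(\pi,\psi)$. Then $\sigma\in\Pi_{\psi_\alpha}$ if and only if $\sigma'\in\Pi_{\psi_{\alpha+2}}$.
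\end{proposition}
\begin{proof}
Put $y=x+1$, and expand the blocks of $\psi$ with $A\ge y$. The same expansions are allowed in $\psi_\alpha$ and $\psi_{\alpha+2}$. Their segments are regular for both $\alpha$ and $\alpha+2$. At each step one of $\pi$ and $\sigma$ is reduced, so all three representations are, by Lemma \ref{commute}. Applying $S_\Delta$ to all three preserves the correspondences, the two defects, and the truth or falsity of each membership.

We may thus assume that no block has $B=-y$. Then $\Jac_{-y}$ kills $\pi$ and $\sigma$, and $s_y(\pi)=s_{y+1}(\pi)$. Lemma \ref{step} gives $\sigma'=S_{-y}\sigma$. Now apply Proposition \ref{expand} to the block $(x,-x)$.
\end{proof}

\begin{corollary}\label{suff}
In Theorem \ref{main}, if (iii) holds, then (i) and (ii) are equivalent.
\end{corollary}
\begin{proof}
Under either (i) or (ii), we have $\delta_y(\pi,\psi)=0$ for all $y\ge x+1$. Given (i), start from Proposition \ref{large} and descend with Proposition \ref{move}. Given (ii), ascend with Proposition \ref{move} and then apply Proposition \ref{large}.
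\end{proof}

\section{Adams conjecture: necessity}\label{s:nec}

The case $\psi'=\psi$ of the next proposition completes the proof of Theorem \ref{main}. The general case is needed in \S\ref{s:type}.

\begin{proposition}\label{nec}
Let $\pi\lr_\alpha\sigma$ with $\alpha\ge0$, $\pi\in\Pi_\psi$ and $\sigma\in\Pi_{\psi'_\alpha}$. Suppose that $\psi$ and $\psi'$ have the same blocks with $A\ge x$. Then $\delta_{x+1}(\pi,\psi)=0$.
\end{proposition}
\begin{proof}
Note that $s_y(\psi)=s_y(\psi')$ for $y\ge x+1$. We use induction on $N=\sum(A+B+1)$, where the sum runs over the blocks with $A\ge x$. If $N=0$, then $s_{x+1}(\psi)=0$ and we are done.

Otherwise, expand these blocks simultaneously in $\psi$ and $\psi'_\alpha$. This preserves the hypotheses, $N$ and $\delta_{x+1}$. Let $(A,B)$ be the lowest block of the resulting tail.

\emph{Raising $\alpha$.} Suppose $x<A$. We claim that $\delta_{x+1}=\delta_{x+2}$. For $\alpha>0$ this is Corollary \ref{nojump}.

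For $\alpha=0$, we have $\Jac_{\pm1/2}\,\sigma=0$ and $\kappa_{1/2}(\sigma)=1$. By (T2) and Lemma \ref{rankone}, the lift $\theta_{-2}(\pi)$ is $S_{1/2}\sigma$ or $S_{-1/2}\sigma$. In the first case the word $(\frac12)$ would occur in $\pi$, which it does not. So the second case holds, and the claim follows from Lemma \ref{step}.

By Proposition \ref{move} applied to $\psi'$, we may now replace $\alpha$ by $\alpha+2$. Repeating this, we reach $x=A$ without changing $N$ or the defect. There are three cases.

\emph{Case 1: $B>-x$ and $\Jac_{[B,x]}\pi\ne0$.} The dual form of Proposition \ref{expand} gives $\pi=S_{[B,x]}\pi_1$. The parameter of $\pi_1$ has $(x-1,B-1)$ in place of $(x,B)$. The segment $[B,x]$ is $\alpha$-regular, so $\sigma=S_{[B,x]}\sigma_1$ with $\pi_1\lr_\alpha\sigma_1$. Since $-x<B$, the dual form also applies to $\psi'_\alpha$. Thus $(\pi_1,\sigma_1)$ satisfies the hypotheses with a smaller $N$. By Lemma \ref{defect}(4), it has the same defect.

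\emph{Case 2: $B>-x$ and $\Jac_{[B,x]}\pi=0$.} By Lemma \ref{split}, we have $\pi\in\Pi_{\psi^\spl}$. By Proposition \ref{expand}, the representation $\sigma^+=S_{-x-1}\sigma$ lies in $\Pi_{\psi'_{\alpha+2}}$.

Suppose $\Jac_{[B,x]}\sigma^+\neq0$. Then $\sigma^+\into[B,x]\rtimes*$. By (W2) the same holds for $\sigma$, and hence for $\pi$. This is a contradiction. So Lemma \ref{split} applies to $\sigma^+$ as well. Taking $\Jac_{-x-1}$, we find $\sigma\in\Pi_{(\psi'^{\,\spl})_\alpha}$. The parameters $\psi^\spl$ and $\psi'^{\,\spl}$ have a smaller $N$ and give the same defect.

\emph{Case 3: $B=-x$.} Write $\psi=\eta_\alpha$ and $\psi'=\eta'_\alpha$. By (A2), $\sigma$ is a constituent of $[-x,x]\rtimes\sigma_0$ for some $\sigma_0\in\Pi_{\eta'}$. We claim that it is a subrepresentation.

For a quasi-split or metaplectic group this follows from unitarity. Otherwise, apply that case to $\theta_{-\beta}(\sigma)$ with $\beta\gg0$, using Proposition \ref{large}. Lemma \ref{kudla} then gives $\sigma\into[-x,x]\rtimes\sigma_1$ for some irreducible $\sigma_1$. By Lemma \ref{words}(1), we have $\Jac_{[-x,x]}([-x,x]\rtimes\sigma_0)=2\sigma_0$. So $\sigma_1=\sigma_0$, and the claim holds.

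Now apply Lemma \ref{kudla} to $\sigma\lr_{-\alpha}\pi$. The first alternative would make $(-x,\dots,x)$ a word of $\pi$, contrary to Lemma \ref{words}(3). In the second alternative, $[-x,-x+j-1]$ is a final part of $[-x,x]$, so $j=\alpha$. Therefore
$$\sigma_0\lr_\alpha\pi,\qquad\sigma_0\in\Pi_{\eta'},\qquad\pi\in\Pi_{\eta_\alpha}.$$
This pair has a smaller $N$. By induction and Lemma \ref{defect}(2), we get $\delta_{x+1}(\pi,\psi)=\delta_{x+1}(\sigma_0,\eta')=0$.
\end{proof}

\section{First occurrence}\label{s:first}

This section proves Theorem \ref{first}. By Lemma \ref{commute}(2), the condition $l(\pi)\ge\alpha$ is unchanged by $S_\Delta$ whenever $\Delta$ is $\alpha$-regular.

\begin{lemma}\label{index}
Let $\pi\in\Pi_\psi$ and $\alpha>0$.
\begin{enumerate}
\item[(1)] If $(x,-x)$ is a block of $\psi$, then $l(\pi)\ge\alpha$.
\item[(2)] If $l(\pi)=\alpha$, then $\psi$ has a block with $A=x$.
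\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $l(\pi)<\alpha$. Expand the blocks with $A\ge x$, taking $(x,-x)$ last. Increase $\alpha$ so that this block is again $(x,-x)$. Then expand the remaining small blocks, for all $\rho$, until $\psi$ is a negative DDR. We still have $l(\pi)<\alpha$.

Apply (A4) to $\hat\pi$. The parameter of $\pi_d$ contains $r(\alpha)$, so the tempered representation $[x,-x]\rtimes\pi_d$ is irreducible. The segment $[x,-x]$ commutes with all Langlands segments of $\hat\pi$. Hence $[x,-x]\rtimes\hat\pi$ embeds in a standard module, and its socle is irreducible of multiplicity one. The socle is isomorphic to the cosocle, so this representation is irreducible. Its Aubert dual $\xi=[-x,x]\rtimes\pi$ is then irreducible too.

In each series, $\pi$ has a non-zero lift $\sigma$ at level $\alpha$. Lift $\sigma$ at level $\alpha$ to the tower of $\pi$. By (T2) the result is $\xi$, or $\xi\otimes\det$ if we started from $\pi\otimes\det$. So both series of $\xi$ are non-zero at level $-\alpha$. This contradicts (T1).

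(2) Suppose there is no such block. Put $y=x+1$ and expand the blocks with $A\ge y$. This keeps $l(\pi)=\alpha$. Now $\Jac_{\pm y}\pi=0$ and $\kappa_y(\pi)=0$. After a twist, let $\pi'\lr_\alpha\pi$. Lemma \ref{kudla} gives $\Jac_{-y}\pi'=0$. It also gives $\Jac_y\pi'=0$, since otherwise $l(\pi)\ge\alpha+2$. But $\kappa_y(\pi')=-1$ by (T3). This contradicts Lemma \ref{rankone}.
\end{proof}

\begin{proposition}\label{up}
If $\pi\in\Pi_\psi$ and $\alpha\ge\max(l(\pi),0)$, then $\delta_{x+1}(\pi,\psi)=0$.
\end{proposition}
\begin{proof}
Put $y=x+1$. Expand the blocks with $A\ge y$ to a tail $(A_1,B_1),\dots,(A_r,B_r)$. This keeps $l(\pi)\le\alpha$, and now $s_y(\psi)=r$.

By Lemma \ref{index}(1), no parameter of $\pi$ contains $(A_i,-A_i)$. So $B_i>-A_i$, and $\Jac_{[B_i,A_i]}\pi\ne0$ by Lemma \ref{split}. By the dual form of Proposition \ref{expand}, we get $\pi\into[B_i,A_i]\rtimes*$ for every $i$. Remove these segments one at a time, starting with $i=1$. By (W2), the remaining embeddings persist. Hence
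$$\pi\into[B_1,A_1]\times\dots\times[B_r,A_r]\rtimes* .$$
These segments are nested, so their product is irreducible and all its words occur in $\pi$. One such word is the concatenation of the words $(B_i,\dots,-y)$. Therefore $s_y(\pi)\ge r$.
\end{proof}

\begin{proposition}\label{attain}
If $\pi$ is of Arthur type and $l(\pi)=\alpha>0$, then some parameter of $\pi$ contains $(x,-x)$.
\end{proposition}
\begin{proof}
Choose a parameter of $\pi$, and assume that it does not contain $(x,-x)$. Expand the blocks with $A>x$. This gives $\pi_0$ with $l(\pi_0)=\alpha$. Then move the blocks with $A=x$ into the tail one after another, in order of increasing $B$. This gives $\pi_1,\dots,\pi_k$, and all of them have $l\ge\alpha$. By Lemma \ref{index}(2), we have $l(\pi_k)>\alpha$.

Let $j$ be minimal with $l(\pi_j)>\alpha$. Say that the $j$-th block was moved from $(x,B_0)$ to $(A,B)$. The segments used for this are $(2A+3)$-regular, so $l(\pi_j)\le2A+1$. By Lemma \ref{index}(2), equality holds.

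Suppose $\Jac_{[B,A]}\pi_j\ne0$. Then $\pi_j=S_{[B,A]}\pi'$, and the parameter of $\pi'$ has no block with first entry $A$. The segment $[B,A]$ is regular for $2A+1$ and $2A+3$, so $l(\pi')=2A+1$. This contradicts Lemma \ref{index}(2).

Thus $\pi_j$ satisfies $(*)$ of Lemma \ref{split}. By the converse in that lemma, we may replace $(A,B)$ in the parameter of $\pi_j$ with
$$(A-1,B)\oplus(A,-A).$$
(If $A-1=-B$, this is already the split parameter.)

The last expansion is undone by $\Jac_{[B,-A]}=\Jac_{-A}\circ\Jac_{[B,-A+1]}$. By Proposition \ref{expand}, used twice, this turns the two blocks into $(A-2,B+1)\oplus(A-1,-A+1)$. The assumption there holds because the unmoved blocks $(x,B')$ have $B'\ge B_0>B$. Continuing in this way, we find a parameter of $\pi_{j-1}$ with $(x-1,B_0)\oplus(x,-x)$ in place of $(x,B_0)$. Undoing the other expansions gives the required parameter of $\pi$.
\end{proof}

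\begin{proof}[Proof of Theorem \ref{first}]
Part (1) follows from Proposition \ref{up} and Theorem \ref{main}. Part (2) follows from Lemma \ref{index}(1) and Proposition \ref{attain}.

In (3), a first occurrence at a level $\ge0$ is covered by (1). Otherwise $\alpha=l(\pi)>0$ and, after a twist, $\pi'\lr_\alpha\pi$. By (2), we have $\pi\in\Pi_{\eta_\alpha}$ for some $\eta$. By Proposition \ref{up} and Lemma \ref{defect}(2), we have $\delta_{x+1}(\pi',\eta)=0$. Theorem \ref{main} gives $\pi'\in\Pi_\eta$.
\end{proof}

\section{Lifts of Arthur type}\label{s:type}

This section proves Theorem \ref{type}. The main point is that a block with the largest $A$ can be chosen in terms of Jacquet modules alone. Here a tail may contain blocks with $B$ of either sign.

\subsection{Removing a tail}

\begin{lemma}\label{tail}
Let $\psi_\infty$ be a tail over $\psi_0$, and let $\pi\in\Pi_{\psi_0\oplus\psi_\infty}$. There is $\pi_0\in\Pi_{\psi_0}$, on one of our groups, such that:
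\begin{enumerate}
\item[(1)] if $\pi_0\in\Pi_{\psi_0'}$, then $\pi\in\Pi_{\psi_0'\oplus\psi_\infty}$;
\item[(2)] every word of $\pi_0$ occurs in $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing the blocks one at a time from the top, we may assume $\psi_\infty=(A,B)$. By the Aubert involution we may assume $B<0$. We use induction on $A+B$, the case of an empty block being trivial.

Suppose $A+B>0$ and $\Jac_{[B,A]}\pi\ne0$. Then $\pi=S_{[B,A]}\pi_1$ with $\pi_1\in\Pi_{\psi_0\oplus(A-1,B-1)}$. Take the $\pi_0$ attached to $\pi_1$. Part (1) follows from the dual form of Proposition \ref{expand}. Part (2) holds because small letters commute with $[B,A]$.

Otherwise $\pi$ satisfies $(*)$ of Lemma \ref{split}, trivially so if $A+B=0$. By Lemma \ref{index}(1) and Theorem \ref{main}, we can remove the blocks $(C,-C)$, for $C=A,A-1,\dots,-B$, by successive lifts $\theta_{2C+1}$ and twists. Condition (iii) is automatic, since the numerator has no pole at $C+1$. Let $\pi_0$ be the result. For (1), go back up with Theorem \ref{main}, and apply the converse in Lemma \ref{split}. Part (2) follows from Lemma \ref{kudla}.
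\end{proof}

\subsection{The top block}

We use the following results for split odd special orthogonal groups and for symplectic groups.
\begin{itemize}
\item A representation $\xi$ of Arthur type has a distinguished parameter $\psi^{\max}(\xi)$. It is reached from any other parameter of $\xi$ by raising operators \cite{HLL22}. By their definition, these operators never decrease the smallest $B$.
\item Let $(A,B)$ be a block of $\psi^{\max}(\xi)$ with $A-B$ maximal, and with $B$ minimal subject to this. If $A>B$, then $[B,-A]$ is a segment of smallest central exponent among the Langlands segments of $\xi$ with $\rho=\triv$ \cite[\S5]{HLLZ}. In particular, $\xi\into[B,-A]\rtimes*$.
\end{itemize}

\begin{lemma}\label{max}
Let $\pi\in\Pi_\psi$ and $-A\le B<A$. Suppose that all blocks $(A',B')$ satisfy $B\le B'$ and $A'\le A$, and that $\Jac_{[B,-A]}\pi=0$. Then $\pi$ has a parameter that satisfies the same inequalities and does not contain $(A,B)$.
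\end{lemma}
\begin{proof}
Apply Proposition \ref{large} at most twice to $\hat\pi$, so as to reach a split orthogonal group, and dualize back. We obtain a representation $\xi$ and a tail $\psi_\infty$ of blocks $(C,C)$ such that $\pi\in\Pi_{\psi'}$ if and only if $\xi\in\Pi_{\psi'\oplus\psi_\infty}$. Moreover, $\pi$ and $\xi$ have the same words in small letters.

All blocks of $\psi^{\max}(\xi)$ have $B'\ge B$. The infinitesimal character then forces $\psi^{\max}(\xi)=\psi'\oplus\psi_\infty$, where all blocks of $\psi'$ have $A'\le A$. If $\psi'$ contained $(A,B)$, this block would be the longest. Then $(B,\dots,-A)$ would occur in $\xi$, and hence in $\pi$. So $\psi'$ is the required parameter.
\end{proof}

\begin{proposition}\label{top}
Let $\psi_\infty$ be a tail over $\psi_0$, and let $\pi\in\Pi_{\psi_0\oplus\psi_\infty}$. Let $A$ be the largest first entry of a block of $\psi_0$. Define $B$ in one of the following ways:
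\begin{enumerate}
\item[(1)] $B$ is the least $u$ with $-A\le u<A$ and $\pi\into[u,-A]\rtimes*$, or $B=A$ if there is none;
\item[(2)] $B$ is the greatest $u$ with $-A<u\le A$ and $\pi\into[u,A]\rtimes*$, or $B=-A$ if there is none.
\end{enumerate}
Then $\pi\in\Pi_{\psi_0'\oplus\psi_\infty}$ for some $\psi'_0$ containing $(A,B)$.
\end{proposition}
\begin{proof}
By Lemma \ref{socle}(1), we get the same $B$ if we use words in place of embeddings. So (2) is the Aubert dual of (1), and we only prove (1).

The number $A$ is determined by the infinitesimal character. Let $B_0$ be the least $B'$ such that $(A,B')$ is a block of $\psi_0$. Among the possible $\psi_0$, choose one with $B_0$ maximal. Lemma \ref{words}(1) gives $B\ge B_0$. It remains to show that $\pi\into[B_0,-A]\rtimes*$ when $B_0<A$.

The blocks of $\psi_0$ with $B'<B_0$ have $A'<A$. Expand them, in order of increasing $B'$, to a tail over the rest $\psi_1$ of $\psi_0$. Place this tail below $\psi_\infty$. Call the resulting representation $\pi^+$, and let $\pi_1\in\Pi_{\psi_1}$ be given by Lemma \ref{tail}.

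Suppose $\Jac_{[B_0,-A]}\pi_1=0$. By Lemmas \ref{max} and \ref{tail}(1), we can replace $\psi_1$ by a parameter without $(A,B_0)$, all of whose blocks have $B'\ge B_0$. The expansions can still be undone by Proposition \ref{expand}. This contradicts the maximality of $B_0$.

So $(B_0,\dots,-A)$ occurs in $\pi_1$, and hence in $\pi^+$. By Lemmas \ref{socle}(1) and \ref{words}(1), we get $\pi^+\into[B_0,-A]\rtimes*$. All letters in the segments used for the expansions are less than $B_0$. By (W2), we conclude that $\pi\into[B_0,-A]\rtimes*$.
\end{proof}

\subsection{Proof of Theorem \ref{type}}

We modify $\pi$ and $\sigma$ by common expansions, while maintaining
$$\pi\lr_\alpha\sigma,\qquad\pi\in\Pi_{\eta\oplus\psi_\infty},\qquad\sigma\in\Pi_{\eta'\oplus\psi_\infty}.$$
Here $\psi_\infty$ is a tail with all $B<0$. Initially it is empty.

Suppose that $\eta$ has a block with $A\ge x$, and take $A$ maximal. By (T3), $A$ is also maximal for $\eta'$. Define $B$ by Proposition \ref{top}(1) if $A>x$, and by Proposition \ref{top}(2) if $A=x$. The segments in that definition are $\alpha$-regular. So Lemma \ref{commute}(1) shows that $\pi$ and $\sigma$ give the same $B$. We may therefore assume that both $\eta$ and $\eta'$ contain $(A,B)$. Expand this block on both sides, and make it the lowest block of the tail. The dimension of $\eta$ drops at each step, so the necessary room in the tail can be reserved in advance.

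Eventually all blocks of $\eta$ have $A<x$. If $\alpha=0$, the same holds for $\eta'$. If $\alpha>0$, then (T3) shows that $\eta'$ has exactly one block with $A\ge x$, and that this block has $A=x$. By Lemma \ref{words}(1), no increasing word $(u,\dots,x)$ with $u>-x$ occurs in $\pi$. So none occurs in $\sigma$. By Proposition \ref{top}(2), we may take this block to be $(x,-x)$.

In both cases $\eta'=\eta''_\alpha$, where all blocks of $\eta''$ have $A<x$. Proposition \ref{nec} gives $\delta_{x+1}(\pi,\eta\oplus\psi_\infty)=0$. By Theorem \ref{main},
$$\sigma\in\Pi_{(\eta\oplus\psi_\infty)_\alpha}.$$
Now undo the expansions in reverse order, on both sides. Proposition \ref{expand} applies, because the values of $A$ that we extracted form a non-increasing sequence bounded below by $x$. We obtain a parameter $\psi$ such that the original representations satisfy $\pi\in\Pi_\psi$ and $\sigma\in\Pi_{\psi_\alpha}$. \qed

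\section{Symplectic--even orthogonal pairs}\label{s:even}

Fix a quadratic character $\chi$. Consider the groups $\Sp(2n)$ and $\Or(V)$, where $V$ runs over the two towers of even dimension with discriminant character $\chi$. On the symplectic side, we twist all parameters and all $\GL$-factors by $\chi$. Thus $L(s,\pi)$ stands there for $L(s,\chi\otimes\phi_\pi)$.

Let $\alpha$ be the dimension of the parameters of $H$ minus that of the parameters of $G$. It is odd, so $x\in\ZZ$ and $l(\pi)\ge-1$. With these conventions, $\psi_\alpha$ is the parameter of \cite{BH,Haz}. The packets for $\Or(V)$ are M\oe glin's, and they are stable under twisting by $\det$.

\begin{proof}[Proof of Theorem \ref{even}]
The facts of \S\ref{s:pre} hold for these groups. For the packets and the Aubert involution on $\Or(V)$, see \cite{Moe09,Moe11a,Xu17a,Xu17b}. The references given for the theta correspondence cover these pairs. The arguments of \S\S\ref{s:soc}--\ref{s:type} depend on the type of the pair in only three places.
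\begin{enumerate}
\item[(1)] In Lemma \ref{rankone}, the factors $\gamma(\pm2s,\triv)$ are absent. They matter only at $y=\frac12$, which no longer occurs. The case $\alpha=0$ disappears as well.
\item[(2)] The count in Proposition \ref{large} changes. A discrete parameter with $k$ summands has $2^{k-1}$ members on a symplectic group. It has $2^k$ members on the two orthogonal groups together. So the lifts of the $2^k$ orthogonal members fill the packet of $\phi\oplus r(\alpha)$. The $2^{k-1}$ symplectic members, with two towers and two twists, give the required $2^{k+1}$ representations.
\item[(3)] In Lemma \ref{max}, we pass to a symplectic group instead of a split odd orthogonal group.
\end{enumerate}
This proves Theorems \ref{main}--\ref{type} for these pairs.

Let $\pi$ be a representation of Arthur type of a symplectic group. Fix a tower, and let $d(\pi,\psi)$ be the threshold of \cite{BH}. Hazeltine \cite{Haz} proved that $d(\pi,\psi)$ is smallest for $\psi=\psi^{\max}(\pi)$. He conjectured that this minimum is the least $\alpha_0\ge1$ such that $\theta_{-\alpha}(\pi)$ is of Arthur type for all $\alpha\ge\alpha_0$. Theorem \ref{type} gives more: for every odd $\alpha\ge1$, the lift $\theta_{-\alpha}(\pi)$ is non-zero and of Arthur type if and only if $\alpha\ge d(\pi,\psi^{\max}(\pi))$.
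\end{proof}

\end{document}
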